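\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Example}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Limit Sets of Branching Random Walks on Free Products]
{A Short Proof of the Dimension Formula for Branching Random Walks
on Free Products of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transient branching random walk on a free product of groups accumulates on
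a random set of ends. Candellero, Gilch and M\"uller expressed the dimension
$\Phi(\lambda)$ of this set, where $\lambda$ is the mean number of offspring,
through generating functions of the underlying random walk. They deduced that
$\Phi$ is discontinuous only at the inverse spectral radius $R$, and that
$\Phi(R)$ is at most half the dimension of the space of all ends. We give a
short proof of these results. Finite and infinite factors, and the cases
$\lambda<R$ and $\lambda=R$, are treated by one argument. It rests on the fact
that the probability of finding a particle at a given site at time $n$ differs
from the expected number of such particles by a factor of order at most $n$.

The original statements need two corrections. The equation that defines the
dimension can fail to have a solution, and the classification of
$\Phi(R)-\Phi(\lambda)$ as $\lambda\uparrow R$ is false in general. We give
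counterexamples and prove the classification under explicit hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

In a branching random walk (BRW) on a group, every particle is replaced in each
time step by a random number of children, with mean $\lambda>1$, and the
children take independent steps of a symmetric random walk. Let $R$ be the
radius of convergence of the Green function of that walk. If $\lambda>R$, the
particles visit the whole group. If $1<\lambda\le R$, the population grows
exponentially and yet leaves every finite set for good \cite{BP,GM}. It then
accumulates on a random subset $\Lambda$ of the space of ends $\Omega$, and one
asks how large $\Lambda$ is.

Hueter and Lalley \cite{HL} answered this question for homogeneous trees.
Candellero, Gilch and M\"uller \cite{CGM} treated free products of finitely
generated groups. Their Theorem 3.5 says that the Hausdorff and box-counting
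dimensions of $\Lambda$ agree, and computes the common value $\Phi(\lambda)$
from an equation between generating functions. Their Theorem 3.10 says that
$\Phi$ is strictly increasing and continuous on $[1,R]$, that
$\Phi(R)\le\frac12\HD(\Omega)$, and that $\Phi(R)-\Phi(\lambda)$ is of order
$R-\lambda$ or $\sqrt{R-\lambda}$, according to whether the Green function has
a finite or an infinite derivative at $R$.

The difficult part of the formula is the lower bound. In \cite{HL} and
\cite{CGM} it comes from Galton--Watson trees of particles that are stopped on
reaching prescribed sites. One has to show that confining their trails to cones
and to neighbourhoods of geodesics costs little, and in \cite{CGM} the infinite
factors have to be approximated by finite graphs with killing. Sidoravicius,
Wang and Xiang \cite{SWX} turned to hyperbolic groups. Dussaule, Wang and Yang
\cite{DWY1} proved the formula for the Hausdorff dimension on relatively
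hyperbolic groups and on groups with infinitely many ends, using relative
Ancona inequalities and random measures of Patterson--Sullivan type. Their work
also closes a gap in \cite{CGM}, where sums of the Green function over spheres
are taken to be submultiplicative; this property can fail \cite{DWY2}.

We observe the process at multiples of one fixed time $n$ and put no
restriction on the trails. For $\lambda\le R$, symmetry implies that no site
holds more than one particle on average at any given time. A second moment
computation then gives
\[
\Prob[\,x\text{ is occupied at time }n\,]\ \ge\
\frac{\E[\text{number of particles at $x$ at time }n]}{1+\sigma n},
\]
where $\sigma$ depends only on the offspring distribution. Thus the divergence
of a power series, together with the pigeonhole principle, yields a time $n$
and a length $m$ such that many words of length $m$ are occupied at time $n$.
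Concatenating these words produces a Galton--Watson tree of the required
dimension. No estimate of the Green function is involved, and neither is any
approximation of the factors. The continuity and monotonicity of $\Phi$ follow
from convexity.

Several of the ingredients are borrowed. The plan of combining an embedded tree
with Hawkes' theorem \cite{Haw} is that of \cite{HL,CGM}. Closest to our
construction is the multifractal analysis of Lai, Ma and Wang \cite{LMW} on free
groups. They also count the distinct sites occupied in a fixed generation, and
they also keep one representative particle per site. Their count uses local and
sample-path large deviations and a truncated second moment; for our purpose the
inequality above replaces all three. The factor $\frac12$ comes from the
Cauchy--Schwarz inequality, as it does in \cite{CGM}.

We prove Theorems 3.5, 3.8 and 3.10(1),(2) of \cite{CGM} in full generality,
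and we do not need the second moment assumption made there. In Theorem 3.5 the
smallest solution of an equation has to be replaced by an infimum. The two
agree whenever a solution exists, but there may be none, as is implicit in
\cite{DWY2}. We do not prove Theorem 3.10(3) as stated, because both of its
alternatives are false in general. Instead we compare $\Phi(R)-\Phi(\lambda)$
with the increment of the Green function. This gives the stated classification
under hypotheses that are void when, for instance, all factors are finite.

Section \ref{sec:brw} fixes the notation and lists the standard facts that we
use. Section \ref{sec:results} contains the results and the counterexamples,
and Section \ref{sec:proofs} the proofs. The dimension formula is proved in
Subsections \ref{sub:words} and \ref{sub:dim}.

\section{Branching Random Walks on Free Products}\label{sec:brw}

\subsection{Free Products of Groups and Random Walks}

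The setting is that of \cite{CGM}. Let $\Gamma=\Gamma_1*\dots*\Gamma_r$ with
$r\ge2$, where the factors are non-trivial and finitely generated, and where
$\Gamma$ is not $(\Z/2\Z)*(\Z/2\Z)$. Put
$\Gamma_i^\times=\Gamma_i\setminus\{e\}$. Each $x\in\Gamma$ is a unique
\emph{word} $x_1\dots x_k$ with \emph{letters} in $\bigcup_i\Gamma_i^\times$,
neighbouring letters being taken from different factors.

Let $\mu_i$ be a symmetric probability measure on $\Gamma_i^\times$ whose
support is finite and generates $\Gamma_i$. Let $\mu=\sum_i\alpha_i\mu_i$, where
$\alpha_i>0$ and $\sum_i\alpha_i=1$. We write $(X_n)$ for the random walk from
$e$ with step distribution $\mu$, and $p_n(x)=\Prob[X_n=x]$.

Let $\X$ be the Cayley graph with respect to $\operatorname{supp}\mu$, let
$l(x)$ be the distance from $e$ to $x$, and let $B_m=\{x: l(x)\le m\}$. The
\emph{cone} of $x\ne e$ is the set of words that have $x$ as a proper prefix.
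Every path that leaves this cone does so through $x$. In particular,
$l(x_1\dots x_k)=l(x_1)+\dots+l(x_k)$.

\subsection{Generating Functions}

The Green function is $G(e,x|\lambda)=\sum_np_n(x)\lambda^n$. We abbreviate
$G(\lambda)=G(e,e|\lambda)$ and denote its radius of convergence by $R$. As
$\Gamma$ is non-amenable, $R>1$ and $G(R)<\infty$
\cite[Cor.~12.5, Thm.~7.8]{Woess}. Symmetry of $\mu$ and supermultiplicativity
of the return probabilities give
\begin{equation}\label{eq:l2}
\sum_{x\in\Gamma}p_n(x)^2=p_{2n}(e)\le R^{-2n}.
\end{equation}
Let $F(e,x|\lambda)$ be the generating function of the time of the first visit
to $x$. For $0<\lambda\le R$ the Markov property yields
\[
G(e,x|\lambda)=F(e,x|\lambda)\,G(\lambda),\qquad
F(e,x_1\dots x_k|\lambda)=\prod_{j=1}^kF(e,x_j|\lambda).
\]
Counting only the loops through $x$ shows that
$F(e,x|\lambda)^2G(\lambda)\le G(\lambda)$, so $F(e,x|\lambda)\le1$.

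For $z>0$ we define, with values in $(0,\infty]$,
\[
\cF(\lambda|z)=\sum_{x\in\Gamma}F(e,x|\lambda)z^{l(x)},\qquad
\cF_i^+(\lambda|z)=\sum_{x\in\Gamma_i^\times}F(e,x|\lambda)z^{l(x)}.
\]
With the convention $\infty/(1+\infty)=1$, put
\[
K(\lambda|z)=\sum_{i=1}^r\frac{\cF_i^+(\lambda|z)}{1+\cF_i^+(\lambda|z)} .
\]
Let $\cS(z)$, $\cS_i^+(z)$ and $K_\cS(z)$ be the same expressions with
$F(e,x|\lambda)$ replaced by $1$. Summing over time instead of space gives
\begin{equation}\label{eq:time}
G(\lambda)\,\cF(\lambda|z)=\sum_{x\in\Gamma}G(e,x|\lambda)z^{l(x)}
=\sum_{n\ge0}\lambda^n\,\E\bigl[z^{l(X_n)}\bigr].
\end{equation}

The rest of this subsection is needed only for the behaviour of $\Phi$ near
$R$. Let $G_i$, $F_i$ and $R_i$ be defined like $G$, $F$ and $R$, but for the
$\mu_i$-walk on $\Gamma_i$. As above, $F_i(e,x|\xi)\le1$ for $\xi\le R_i$. By
\cite[Prop.~9.18, (9.20)]{Woess} there are functions $\xi_i:(0,R]\to(0,R_i]$
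such that, for $x\in\Gamma_i$,
\begin{equation}\label{eq:xi}
F(e,x|\lambda)=F_i\bigl(e,x|\xi_i(\lambda)\bigr),\qquad
\xi_i(\lambda)\,G_i\bigl(\xi_i(\lambda)\bigr)=\alpha_i\lambda G(\lambda).
\end{equation}
The factor $\Gamma_i$ is called \emph{degenerate} if $\xi_i(R)=R_i$. By
\eqref{eq:xi} this requires $G_i(R_i)<\infty$, so a finite factor is never
degenerate.

\subsection{Branching Random Walks}

Let $\nu$ be a probability measure on $\{1,2,\dots\}$ with finite mean
$\lambda$. The BRW starts with one particle at $e$. Each particle has a
$\nu$-distributed number of children, each child is displaced from its parent
by a $\mu$-distributed step, and all these choices are independent. The
expected number of particles of generation $n$ at $x$ is $\lambda^np_n(x)$. If
$\lambda>1$, the size of generation $n$ tends to infinity almost surely. If
$\lambda>R$, almost surely every vertex is visited \cite{BP}.

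\subsection{Ends, Box-Counting Dimension and Hausdorff Dimension}

Let $\Omega$ be the set of ends of $\X$. Each infinite word determines an end,
and these ends form a subset $\Omega_\infty$. Fix $\alpha\in(0,1)$. The distance
between two distinct ends is $\alpha^c$, where $c$ is the largest $m\ge0$ such
that both lie in the same component of $\X\setminus B_{m-1}$; here
$B_{-1}=\emptyset$. Left multiplication by $x\in\Gamma$ changes $c$ by at most
$l(x)$. It is therefore bi-Lipschitz, and it preserves $\Omega_\infty$.

The \emph{limit set} $\Lambda$ consists of the ends $\omega$ such that, for
every $m$, the BRW visits the component of $\X\setminus B_m$ that contains
$\omega$.

We write $\HD$ for Hausdorff dimension. If $N_m$ is the number of balls of
radius $\alpha^m$ needed to cover a set, then its lower and upper box-counting
dimensions $\underline\BD$ and $\overline\BD$ are the lower and upper limits of
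$\log N_m/\log\alpha^{-m}$. When they agree we write $\BD$. One always has
$\HD\le\underline\BD\le\overline\BD$.

We use the following easy case of Hawkes' theorem \cite{Haw}, and recall its
standard proof.

\begin{Lemma}\label{lem:hawkes}
Let $\tau$ be a Galton--Watson tree with bounded offspring of mean $M$. Let
$\beta\in(0,1)$, and give two rays from the root with exactly $k$ common edges
the distance $\beta^k$. If $s>0$ and $\beta^{-s}<M$, then with positive
probability the set of rays has Hausdorff dimension at least $s$.
\end{Lemma}

\begin{proof}
For a vertex $v$, the number of its descendants $j$ levels below, divided by
$M^j$, is an $L^2$-bounded martingale. Its limit $Y_v$ has mean one. Giving mass
$M^{-|v|}Y_v$ to the rays through $v$ defines a measure, which is non-zero with
positive probability. Its expected $s$-energy is at most
\[
\sum_{k\ge0}\beta^{-sk}\,\E\sum_{|v|=k}M^{-2k}Y_v^2
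=\E\bigl[Y_{\mathrm{root}}^2\bigr]\sum_{k\ge0}(\beta^{-s}/M)^k<\infty .
\]
A metric space that carries a non-zero measure of finite $s$-energy has
dimension at least $s$ \cite[Thm.~4.27]{MP}.
\end{proof}

\section{Results}\label{sec:results}

\subsection{Main Results}

For $1\le\lambda\le R$ put
\[
z^*=z^*(\lambda)=\inf\{z>0: K(\lambda|z)\ge1\}.
\]

\begin{Th}\label{thm:dim}
Let $1<\lambda\le R$. Almost surely,
\[
\BD(\Lambda)=\BD(\Lambda\cap\Omega_\infty)=\HD(\Lambda)
=\HD(\Lambda\cap\Omega_\infty)=\frac{\log z^*}{\log\alpha}.
\]
If the equation $K(\lambda|z)=1$ has a positive solution, then this solution is
unique and equals $z^*$.
\end{Th}

The same argument computes the dimension of the whole boundary.

\begin{Th}\label{thm:omega}
The equation $K_\cS(z)=1$ has a unique positive solution $z^*_\cS$, and
\[
\BD(\Omega)=\BD(\Omega_\infty)=\HD(\Omega)=\HD(\Omega_\infty)
=\frac{\log z^*_\cS}{\log\alpha}.
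\]
\end{Th}

For $\lambda\ge1$ let $\Phi(\lambda)$ be the almost sure value of
$\HD(\Lambda)$.

\begin{Th}\label{thm:phi}
The function $\Phi$ has the following properties.
\begin{enumerate}
\item $\Phi(1)=0$, $\Phi$ is strictly increasing on $[1,R]$, and
$\Phi(\lambda)=\HD(\Omega)$ for $\lambda>R$.
\item $\Phi$ is continuous on $[1,\infty)\setminus\{R\}$ and continuous from the
left at $R$, and $\Phi(R)\le\frac12\HD(\Omega)$.
\end{enumerate}
\end{Th}

\subsection{Behaviour at the Critical Value}

Consider the following condition.
\begin{itemize}
\item[(A)] For each degenerate factor $\Gamma_i$ there is $z>z^*(R)$ such that
$\sum_{x\in\Gamma_i}F_i'(e,x|R_i)\,z^{l(x)}<\infty$.
\end{itemize}

\begin{Th}\label{thm:crit}
The limit
\[
C=\lim_{\lambda\uparrow R}\frac{\Phi(R)-\Phi(\lambda)}{G(R)-G(\lambda)}
\]
exists in $(0,\infty]$. If {\rm(A)} holds, then $C<\infty$, and there are
$C_1,C_2\in(0,\infty)$ such that, as $\lambda\uparrow R$:
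\begin{enumerate}
\item $\Phi(R)-\Phi(\lambda)\sim C_1(R-\lambda)$ if $G'(R)<\infty$;
\item $\Phi(R)-\Phi(\lambda)\sim C_2\sqrt{R-\lambda}$ if $G'(R)=\infty$ and
$G_i''(R_i)<\infty$ for each degenerate factor.
\end{enumerate}
Condition {\rm(A)} holds if each degenerate factor has subexponential growth.
If no factor is degenerate, then $G'(R)=\infty$, so that {\rm(2)} applies.
\end{Th}

In \cite[Thm.~3.10(3)]{CGM} both alternatives are asserted without (A) and
without the condition on $G_i''$. The next two examples show that neither
hypothesis can be omitted.

\begin{Example}\label{ex:one}
Let $T=(\Z/2\Z)*(\Z/2\Z)*(\Z/2\Z)$, $\Gamma_1=T\times\Z^5$ and
$\Gamma_2=\Z/2\Z$. The $\mu_1$-walk chooses $T$ or $\Z^5$ with probability
$\frac12$ each and makes a step of simple random walk there. If $\alpha_2$ is
small, then $G'(R)<\infty$, and nevertheless
$\Phi(R)-\Phi(\lambda)\sim c\sqrt{R-\lambda}$ for some $c>0$. Moreover,
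$K(\lambda|z)=1$ has no solution when $\lambda\le R$ is close to $R$. We verify
this in Subsection \ref{sub:example}. The idea of using a direct product as a
factor, so that $\cF$ converges at its radius of convergence, is taken from
\cite{DWY2}.
\end{Example}

\begin{Example}
Let $\Gamma=\Z^3*\Z^5$ and let $\mu_1,\mu_2$ be aperiodic. Dussaule, Peign\'e
and Tapie \cite[Thms.~1.1, 1.2]{DPT} show that $p_n(e)\sim cR^{-n}n^{-5/3}$ for
a suitable $\alpha_1$. Then $G'(R)=\infty$ and
$G(R)-G(\lambda)\sim c'(R-\lambda)^{2/3}$. Both factors have polynomial growth,
so Theorem \ref{thm:crit} gives
$\Phi(R)-\Phi(\lambda)\sim c''(R-\lambda)^{2/3}$.
\end{Example}

\section{Proofs}\label{sec:proofs}

\subsection{Sums over Words}\label{sub:words}

The first lemma is the classical identity for words without equal neighbouring
letters; see the discussion of Smirnov words in \cite[Ch.~III]{FS}.

\begin{Lemma}\label{lem:words}
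Let $f:\Gamma\to(0,\infty)$ satisfy $f(e)=1$ and
$f(x_1\dots x_k)=\prod_jf(x_j)$ for all words. Put
$a_i=\sum_{x\in\Gamma_i^\times}f(x)$ and $b_i=a_i/(1+a_i)$. Then, in
$(0,\infty]$,
\[
\sum_{x\in\Gamma}f(x)=\sum_{k\ge0}(b_1+\dots+b_r)^k .
\]
\end{Lemma}

\begin{proof}
The left side is the sum of $a_{i_1}\cdots a_{i_k}$ over all finite sequences of
indices without equal neighbours. Substitute $a_i=b_i+b_i^2+\cdots$. Every
finite sequence of indices splits uniquely into maximal constant runs, so the
result is the sum of $b_{i_1}\cdots b_{i_k}$ over all finite sequences.
\end{proof}

\begin{Cor}\label{cor:radius}
Let $1\le\lambda\le R$. Then $z^*$ is the radius of convergence of
$\cF(\lambda|\cdot)$, and $0<z^*\le1/\lambda$. The equation $K(\lambda|z)=1$ has
no positive solution other than possibly $z^*$. If $z>z^*$, then
$\cF(\lambda'|z)=\infty$ for all $\lambda'<\lambda$ close enough to $\lambda$.
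\end{Cor}

\begin{proof}
By Lemma \ref{lem:words}, $\cF(\lambda|z)<\infty$ if and only if
$K(\lambda|z)<1$. This identifies $z^*$. It is positive because $F\le1$ and
$\Gamma$ grows at most exponentially. It is at most $1/\lambda$ by
\eqref{eq:time}, because $l(X_n)\le n$.

Suppose that $K(\lambda|z')\ge1$ and $z>z'$. Then $K(\lambda|z)>1$: either all
$\cF_i^+(\lambda|z')$ are finite and each summand of $K$ increases strictly, or
one summand is already $1$ and the others are positive. This proves the claim
about solutions, and it shows that $K(\lambda|z)>1$ for all $z>z^*$. By monotone
convergence, the last inequality persists when $\lambda$ is decreased slightly.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}}\label{sub:dim}

In view of Corollary \ref{cor:radius} and $\HD\le\underline\BD$, it suffices to
prove Propositions \ref{prop:upper} and \ref{prop:lower} below.

\subsubsection{Upper Bound for the Box-Counting Dimension}

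\begin{Prop}\label{prop:upper}
If $1\le\lambda\le R$, then $\overline\BD(\Lambda)\le\log z^*/\log\alpha$ almost
surely.
\end{Prop}

\begin{proof}
Let $H_m$ be the number of visited vertices of length $m\ge1$. A particle can
enter a component of $\X\setminus B_{m-1}$ only at a vertex of length $m$, so
$H_m$ balls of radius $\alpha^m$ cover $\Lambda$. A vertex $x$ is visited with
probability at most $G(e,x|\lambda)$. For $z<z^*$ we get
$\E\sum_mH_mz^m\le G(\lambda)\cF(\lambda|z)<\infty$, and hence $H_m=O(z^{-m})$
almost surely. Let $z\uparrow z^*$ along a sequence.
\end{proof}

\subsubsection{Lower Bound for the Hausdorff Dimension}

Let $V_n$ be the set of sites occupied by generation $n$.

\begin{Lemma}\label{lem:occupied}
If $1\le\lambda\le R$ and $\sigma=\sum_jj(j-1)\nu(j)<\infty$, then
\[
\Prob[x\in V_n]\ge\frac{\lambda^np_n(x)}{1+\sigma n}
\qquad\text{for all $x\in\Gamma$ and $n\ge0$.}
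\]
\end{Lemma}

\begin{proof}
Let $N$ be the number of particles of generation $n$ at $x$. Sort the ordered
pairs of distinct such particles by the generation $k$ and the position $y$ of
their last common ancestor. This gives the usual formula
\[
\E[N(N-1)]=\sigma\sum_{k=0}^{n-1}\sum_{y\in\Gamma}\lambda^kp_k(y)
\bigl(\lambda^{n-k-1}p_{n-k}(y^{-1}x)\bigr)^2 .
\]
By \eqref{eq:l2} we have $\lambda^{n-k}p_{n-k}(y^{-1}x)\le1$. The square is
therefore at most $\lambda^{n-k}p_{n-k}(y^{-1}x)$, and the sum over $y$ is at
most $\lambda^np_n(x)=\E[N]$. Thus $\E[N^2]\le(1+\sigma n)\E[N]$, and the claim
follows from $\E[N]^2\le\E[N^2]\,\Prob[N\ge1]$.
\end{proof}

Let $W$ be the set of words whose first letter lies in $\Gamma_1$ and whose last
letter lies in $\Gamma_2$, and let $W_m=\{x\in W:l(x)=m\}$. Words in $W$ can be
concatenated without any reduction.

Fix $s_1\in\operatorname{supp}\mu_1$ and $s_2\in\operatorname{supp}\mu_2$. Any
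$x\in\Gamma$ becomes a word $\hat x\in W$ if we put $s_1$ in front, unless $x$
begins in $\Gamma_1$, and put $s_2$ behind, unless $x$ ends in $\Gamma_2$. The
map $x\mapsto\hat x$ is at most four-to-one, and $l(\hat x)\le l(x)+2$.

\begin{Lemma}\label{lem:embed}
Give two sequences in $W_m^\N$ that agree in exactly the first $k$ places the
distance $\alpha^{mk}$. Then concatenation $W_m^\N\to\Omega_\infty$ does not
decrease the Hausdorff dimension of any subset.
\end{Lemma}

\begin{proof}
Take two such sequences. The products of their first $k+1$ terms are distinct
words of the same length $m(k+1)$, so their cones are disjoint. Each cone
contains one of the two ends and is cut off by removing $B_{m(k+1)}$. Hence the
distance between the two ends is at least $\alpha^m\alpha^{mk}$. So
concatenation is injective and its inverse is Lipschitz.
\end{proof}

\begin{Prop}\label{prop:lower}
If $1<\lambda\le R$, then
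$\HD(\Lambda\cap\Omega_\infty)\ge\log z^*/\log\alpha$ almost surely.
\end{Prop}

\begin{proof}
Fix $z\in(z^*,1)$ and put $s=\log z/\log\alpha$. It is enough to show that
$\HD(\Lambda\cap\Omega_\infty)\ge s$ almost surely. By Corollary
\ref{cor:radius} there is $\lambda'\in(1,\lambda)$ with
$\cF(\lambda'|z)=\infty$. Keep only the first $J$ children of each particle,
with $J$ so large that the mean number of children still exceeds $\lambda'$.
This can only shrink $\Lambda$. We may thus assume that $\nu$ has bounded
support and mean $\lambda\in(\lambda',R]$.

\emph{Choice of a time and a length.} Prescribing the first and the last step of
the walk shows that $G(e,\hat x|\lambda')\ge c\,G(e,x|\lambda')$, with $c>0$
independent of $x$. Together with \eqref{eq:time} this gives
\[
\sum_{n\ge1}\sum_{m=1}^n(\lambda')^n\,\Prob[X_n\in W_m]\,z^m
=\sum_{x\in W}G(e,x|\lambda')z^{l(x)}=\infty .
\]
On the other hand, $\sum_nn(1+\sigma n)(\lambda'/\lambda)^n<\infty$. So there
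are $n$ and $m$ with $\lambda^n\,\Prob[X_n\in W_m]\,z^m>1+\sigma n$. By Lemma
\ref{lem:occupied},
\[
M:=\E\,|V_n\cap W_m|>z^{-m}=(\alpha^m)^{-s}.
\]

\emph{The embedded tree.} We define a tree $\tau$ of finite sequences in $W_m$.
Each vertex $(w_1,\dots,w_k)$ is represented by a particle of generation $kn$
located at $w_1\cdots w_k$, and the root is represented by the initial particle.
The sequence $(w_1,\dots,w_k,w)$ is a child of $(w_1,\dots,w_k)$ if the
representative of the latter has a descendant at $w_1\cdots w_kw$ exactly $n$
generations later. The first such descendant in lexicographic order represents
the child.

The representatives on level $k$ are distinct particles of the same generation
$kn$, and they are determined by the process up to that generation. By the
branching property, $\tau$ is a Galton--Watson tree whose offspring is
distributed as $|V_n\cap W_m|$. For each ray $(w_1,w_2,\dots)$ of $\tau$ all the
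sites $w_1\cdots w_k$ are visited, so the end $w_1w_2\cdots$ belongs to
$\Lambda\cap\Omega_\infty$. By Lemmas \ref{lem:hawkes} and \ref{lem:embed},
these ends form a set of dimension at least $s$, with some probability $q>0$.

\emph{Probability one.} Start the same construction from each of the $Z_k$
particles of generation $k$. These attempts are independent. Each success yields
a translate of a set of dimension at least $s$ inside
$\Lambda\cap\Omega_\infty$, and translations preserve dimension. All attempts
fail with probability $\E[(1-q)^{Z_k}]$, which tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:omega}}

Each $\cS_i^+$ increases continuously from $0$ to $\infty$ on its interval of
convergence. For a finite factor it is a polynomial. For an infinite factor the
sizes of the spheres are submultiplicative, so by Fekete's lemma the series
diverges at its radius of convergence. Since $r\ge2$, the equation $K_\cS(z)=1$
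has a unique positive solution $z^*_\cS$. By Lemma \ref{lem:words} this is the
radius of convergence of $\cS$, and $z_\cS^*\le z^*(R)<1$ because $F\le1$.

If $z<z^*_\cS$, there are $O(z^{-m})$ vertices of length $m$. As in Proposition
\ref{prop:upper}, this gives $\overline\BD(\Omega)\le\log z/\log\alpha$.

If $z^*_\cS<z'<z<1$, the map $x\mapsto\hat x$ shows that
$\sum_m|W_m|(z')^m=\infty$. Hence $|W_m|>z^{-m}$ for some $m$. Lemmas
\ref{lem:hawkes} and \ref{lem:embed}, applied to the tree of all finite
sequences in $W_m$, give $\HD(\Omega_\infty)\ge\log z/\log\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:phi}}

For $\lambda>R$ we have $\Lambda=\Omega$. For $1\le\lambda\le R$ put
$h(\lambda)=-\log z^*(\lambda)$, and put $v=-\log z^*_\cS$. The function $h$ is
non-decreasing, and Corollary \ref{cor:radius} shows that it is continuous from
the left at $R$. We claim that
\begin{equation}\label{eq:sandwich}
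\log\lambda\le h(\lambda)\le\frac v2\cdot\frac{\log\lambda}{\log R}.
\end{equation}
The first inequality is part of Corollary \ref{cor:radius}. For the second, let
$z^2<z^*_\cS$ and $0<\theta\le1$. Jensen's inequality, the Cauchy--Schwarz
inequality and \eqref{eq:l2} give
\[
\E\bigl[z^{\theta l(X_n)}\bigr]\le
\Bigl(\sum_{x\in\Gamma}p_n(x)z^{l(x)}\Bigr)^{\theta}
\le\cS(z^2)^{\theta/2}R^{-\theta n}.
\]
By \eqref{eq:time}, $\cF(\lambda|z^\theta)<\infty$ whenever $\lambda<R^\theta$,
and then $h(\lambda)\le\theta v/2$. This proves \eqref{eq:sandwich} for
$\lambda<R$, and left continuity extends it to $\lambda=R$.

In particular $h(1)=0$, so $\Phi(1)=0$ by Proposition \ref{prop:upper}. Thus
$\Phi=h/\log(1/\alpha)$ on all of $[1,R]$. Now \eqref{eq:sandwich} yields both
the continuity at $1$ and the bound $\Phi(R)\le\frac12\HD(\Omega)$.

Finally, $h(e^u)$ is the infimum of those $s$ for which
$\sum_{n,x}p_n(x)e^{nu-sl(x)}$ is finite. This sum is convex in $(u,s)$, so
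$u\mapsto h(e^u)$ is convex on $[0,\log R]$, and hence continuous in the
interior. A convex function that vanishes at $0$ and is positive on
$(0,\log R]$ is strictly increasing. \qed

\subsection{Proof of Theorem \ref{thm:crit}}\label{sub:crit}

All limits are taken as $\lambda\uparrow R$, and $c$ denotes constants in
$(0,\infty)$ that may change from one formula to the next. Put
\[
w(\lambda)=\lambda G(\lambda),\qquad w_i(\xi)=\xi G_i(\xi),\qquad
\bar\xi_i=\xi_i(R),\qquad\eps=w(R)-w(\lambda).
\]
Using $w$ as the parameter is the method of \cite[Sections 9 and 17]{Woess}.

\emph{Step 1: the Green function.} By symmetry,
$w'(\lambda)=\sum_xG(e,x|\lambda)^2$. In the same way
$w_i'=G_i^2\,(1+a_i)$, where
$a_i(\xi)=\sum_{x\in\Gamma_i^\times}F_i(e,x|\xi)^2$. Lemma \ref{lem:words},
applied to $f=F^2$, gives for $\lambda<R$
\begin{equation}\label{eq:ode}
\frac{d\lambda}{dw}=\frac{1-B}{G^2},\qquad\text{where}\quad
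B=\sum_{i=1}^r\frac{a_i(\xi_i)}{1+a_i(\xi_i)}<1 .
\end{equation}
By monotone convergence $B\le1$ at $\lambda=R$, with equality if and only if
$G'(R)=\infty$. Since $r\ge2$, every $a_i(\bar\xi_i)$ is finite, and therefore
so is $w_i'(\bar\xi_i)$. We have $w_i(\xi_i)=\alpha_iw$ by \eqref{eq:xi}, and
$G'/w'=G'/(G+\lambda G')$ has a positive finite limit. Hence
\begin{equation}\label{eq:eps}
\bar\xi_i-\xi_i(\lambda)\sim c\,\eps,\qquad G(R)-G(\lambda)\sim c\,\eps .
\end{equation}

If $G'(R)<\infty$, then $\eps\sim c(R-\lambda)$. Suppose instead that
$G'(R)=\infty$ and that all $G_i''(\bar\xi_i)$ are finite, which is automatic
for non-degenerate factors. Then $0<a_i'(\bar\xi_i)<\infty$, so
$1-B\sim c\,\eps$. Integrating \eqref{eq:ode} gives $R-\lambda\sim c\,\eps^2$.
Thus (1) and (2) follow once we know that $0<C<\infty$.

If no factor is degenerate, then the $\xi_i$, and with them $B$, are analytic
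functions of $w$ near $w(R)$. So is $\lambda$, because \eqref{eq:ode} reads
$d(1/\lambda)/dw=-(1-B)/w^2$. If $B<1$ at $R$, this function has an analytic
inverse, and $G$ continues analytically across $R$. That contradicts
Pringsheim's theorem. Hence $G'(R)=\infty$.

\emph{Step 2: existence of the limit.} For $\delta\in[0,\infty)^r$ give each
letter $x\in\Gamma_i^\times$ the weight $F_i(e,x|e^{-\delta_i}\bar\xi_i)$, and
let $f_\delta$ be the product of the weights over the letters of a word. Define
\[
H(\delta)=\inf\Bigl\{s:\sum_{x\in\Gamma}f_\delta(x)e^{-sl(x)}<\infty\Bigr\}.
\]
Each $f_\delta(x)$ is a series in the variables $e^{-\delta_i}$ with
non-negative coefficients and no terms of total degree less than $l(x)$.
Therefore $H$ is convex, it is non-increasing in each variable, and
$H(\delta)\le H(0)-\min_i\delta_i$. By \eqref{eq:xi} and \eqref{eq:eps},
$h(\lambda)=H(\delta(\lambda))$, where
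\[
\delta_i(\lambda)=\log\bigl(\bar\xi_i/\xi_i(\lambda)\bigr)\sim\gamma_i\eps
\]
for a vector $\gamma\in(0,\infty)^r$. In particular, $H$ is finite near $0$. By
convexity, the limit
\[
D=\lim_{t\downarrow0}\frac{H(0)-H(t\gamma)}t
\]
exists in $[\min_i\gamma_i,\infty]$. For every $\eta>0$, the vector
$\delta(\lambda)$ eventually lies between $(1-\eta)\eps\gamma$ and
$(1+\eta)\eps\gamma$. Monotonicity of $H$ now gives
$(h(R)-h(\lambda))/\eps\to D$. So $C$ exists and is a positive multiple of $D$.

\emph{Step 3: finiteness of the limit.} Assume (A), and let $z_1>z^*(R)$ be a
value that works for all degenerate factors. Put
\[
\psi_i(\xi,z)=\sum_{x\in\Gamma_i^\times}F_i(e,x|\xi)z^{l(x)}.
\]
We show that, if $L$ is large enough, then
\begin{equation}\label{eq:trade}
\psi_i\bigl(e^{-t}\bar\xi_i,e^{Lt}z\bigr)\ge\psi_i(\bar\xi_i,z)
\qquad\text{for all $i$, $t>0$ and $z^*(R)\le z\le z_1$.}
\end{equation}
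Let $\Gamma_i$ be non-degenerate, and let $\kappa$ be the least positive value
of $\mu_i$. The function $u\mapsto\log F_i(e,x|e^u)$ is convex. It is at least
$l(x)\log(\kappa\bar\xi_i)$ at $u=\log\bar\xi_i$, and at most $0$ at
$u=\log R_i>\log\bar\xi_i$. Its slope to the left of $\log\bar\xi_i$ is
therefore at most $L\,l(x)$, with $L$ independent of $x$. So \eqref{eq:trade}
holds term by term.

Let $\Gamma_i$ be degenerate. Expand $\psi_i$ in monomials $\xi^nz^m$ with
$m\ge1$, and use $e^{(Lm-n)t}\ge1+(L-n)t$. The left side of \eqref{eq:trade}
exceeds the right side by at least
\[
t\Bigl(L\,\psi_i\bigl(\bar\xi_i,z^*(R)\bigr)
-\bar\xi_i\,\partial_\xi\psi_i(\bar\xi_i,z_1)\Bigr),
\]
and by (A) this is positive for large $L$.

By \eqref{eq:trade} and Lemma \ref{lem:words}, the series that defines
$H(t,\dots,t)$ diverges at $e^{-s}=e^{Lt}z$ whenever $z^*(R)<z\le z_1$. Hence
$H(t,\dots,t)\ge H(0)-Lt$, and so $D\le L\max_i\gamma_i<\infty$.

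It remains to check (A) for a degenerate factor of subexponential growth. By the
Cauchy--Schwarz inequality,
\[
\xi F_i'(e,x|\xi)\le\frac{d}{d\xi}\bigl(\xi G_i(e,x|\xi)\bigr)
=\sum_{y\in\Gamma_i}G_i(e,y|\xi)\,G_i(e,y^{-1}x|\xi)\le w_i'(\xi).
\]
By Step 1, $F_i'(e,x|R_i)$ is thus bounded in $x$. So the series in (A)
converges for all $z<1$, while $z^*(R)<1$. \qed

\subsection{Verification of Example \ref{ex:one}}\label{sub:example}

Put $P(z)=(2z+z^{-1})/3$ and $z_0=2^{-1/2}$. The function $P$ is increasing on
$[z_0,1]$, with $P'(z_0)=0<P''(z_0)$. The Cayley graph of $T$ is the
$3$-regular tree, whose spectral radius is $P(z_0)$, and the spectral radius of
$\Z^5$ is $1$. Hence $R_1=2/(1+P(z_0))$. In what follows,
$z_0\le z\le0.9$ and $1\le\xi\le R_1$.

Let $D_k$ be the distance from the root after $k$ steps of simple random walk on
the tree. Conditioning on each step gives $\E[z^{D_k}]\le P(z)^k$. If $z>z_0$,
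then also $\E[z^{D_k}]\ge c(z)P(z)^k$ with $c(z)>0$. Indeed, restrict to paths
that never return to the root and tilt by $z^{D_k}/P(z)^k$. The tilted walk
moves outwards with probability $2z/(2z+z^{-1})>\frac12$, so it avoids the root
forever with positive probability.

For continuous-time simple random walk $(U_t)$ on $\Z^5$, both $\Prob[U_t=0]$
and $\max_y\Prob[U_t=y]$ are comparable to $(1+t)^{-5/2}$. Hence so is
$\E[z^{l(U_t)}]$, uniformly in our range of $z$.

Let $(Y_n)$ be the $\mu_1$-walk. After a Poisson number of steps its two
coordinates are independent, and $l$ is the sum of their lengths. Therefore
\begin{equation}\label{eq:poisson}
\sum_{n\ge0}\frac{(\xi t)^n}{n!}\,\E\bigl[z^{l(Y_n)}\bigr]
\le c\,(1+t)^{-5/2}\exp\Bigl(\frac{\xi t\,(1+P(z))}2\Bigr)
\end{equation}
with an absolute constant $c$. For $z>z_0$ the reverse inequality holds with a
constant depending on $z$. Integrate against $e^{-t}\,dt$. The left side becomes
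$G_1(\xi)(1+\psi_1(\xi,z))$, so for an absolute constant $C_0$,
\begin{equation}\label{eq:jump}
\begin{aligned}
\psi_1(\xi,z)&\le C_0&&\text{if }\xi(1+P(z))\le2,\\
\psi_1(\xi,z)&=\infty&&\text{if }\xi(1+P(z))>2.
\end{aligned}
\end{equation}
Integrating \eqref{eq:poisson} against $te^{-t}\,dt$ at $(\xi,z)=(R_1,z_0)$
shows that $w_1'(R_1)<\infty$. Hence $a_1(R_1)<\infty$.

For the second factor, $\psi_2(\xi,z)=\xi z$ and $a_2(\xi)=\xi^2$. By
\eqref{eq:xi},
\[
\bar\xi_2\le\alpha_2w(R)\le\frac{\alpha_2}{\alpha_1}\,w_1(R_1).
\]
So we can choose $\alpha_2$ so small that
\[
\frac{a_1(R_1)}{1+a_1(R_1)}+\bar\xi_2^{\,2}<1
\qquad\text{and}\qquad\frac{C_0}{1+C_0}+\bar\xi_2<1 .
\]
The first inequality gives $B<1$ at $R$, that is, $G'(R)<\infty$. By Theorem
\ref{thm:crit} some factor is then degenerate, and it must be $\Gamma_1$.

For $\lambda\le R$ close to $R$, define $\zeta(\lambda)\in[z_0,0.9)$ by
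$\xi_1(\lambda)\bigl(1+P(\zeta(\lambda))\bigr)=2$. By \eqref{eq:jump} and the
second inequality, $K(\lambda|z)<1$ for $z\le\zeta(\lambda)$ and
$K(\lambda|z)>1$ for $z>\zeta(\lambda)$. Thus $K(\lambda|z)=1$ has no solution,
and $z^*(\lambda)=\zeta(\lambda)$.

Finally, $R_1-\xi_1(\lambda)\sim c(R-\lambda)$ by \eqref{eq:eps}. Since $P$ has
a non-degenerate minimum at $z_0=\zeta(R)$, it follows that
$\zeta(\lambda)-z_0\sim c\sqrt{R-\lambda}$. By Theorem \ref{thm:dim},
$\Phi(R)-\Phi(\lambda)\sim c\sqrt{R-\lambda}$. \qed

\end{document}
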